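# Light cones of an arbitrary torsion nonminimally coupled to the electromagnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the electromagnetic field $F$ is coupled to torsion $T$ by Preuss' Lagrangian $\sim\ell^2T^2F^2$, a spherically symmetric torsion can split the light cone in two, as Rubilar, Obukhov, and Hehl showed. We drop all symmetry assumptions and treat the 24 components of torsion exactly. We give the Fresnel equation in closed form, with necessary and sufficient conditions for a single and for a double light cone. We then list all torsions with a single light cone. They form three classes, and only one has positive energy. Up to transformations that preserve the Lagrangian, it consists of the vector plus axial torsions with one explicit correction term. Finally, we show that the Fresnel surface determines a generic torsion up to a Lorentz transformation of its vector index and a nonlinear duality rotation. The surface thus measures exactly 17 of the 24 components.

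## I. Preuss' coupling beyond spherical symmetry

The equations $dF=0$ and $dH=J$ contain no connection. If they are to be kept, torsion can reach light only through the relation between $H$ and $F$. Preuss [1] proposed to add to the Maxwell Lagrangian the term

$$L=\lambda_0\ell^2\,{\star}(T_\alpha\wedge F)\,T^\alpha\wedge F ,\tag{1}$$

where $\lambda_0$ is the vacuum constant of Maxwell's theory and $\ell$ is a real length.

Rubilar, Obukhov, and Hehl [2] solved the resulting optics in two cases. For O(3)-symmetric torsion, with four free functions, the Fresnel quartic factorizes into two optical metrics. For Friedmann torsion a single cone remains. Itin and Hehl [3] placed (1) in a larger family of couplings and noted that birefringence is generic. The astronomical bounds on $\ell$ [4, 5] rest on spherical symmetry and on first-order perturbation theory. A related coupling was recently studied by De Felice et al. [6], who expand the dispersion relation to first order.

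For abstract linear media, the single and the double cone were classified by Favaro and Bergamin [7] and by Dahl [8, 9]. We use their theorems. They do not tell which torsions produce such media, nor what light reveals about torsion. We answer these questions for torsion of any form and strength. All statements are pointwise and refer to geometric optics. No gravitational field equation is imposed.

## II. Spacetime relation for an arbitrary torsion

### A. Torsion as a linear map

We use an orthonormal coframe $\vartheta^\alpha$ with dual frame $e_\alpha$ and $g={\rm diag}(+1,-1,-1,-1)$, and we identify vectors with covectors. On 2-forms, put $\langle A,B\rangle=\frac12A_{\alpha\beta}B^{\alpha\beta}$ and $\epsilon(A,B)=\langle\star A,B\rangle$. The star is self-adjoint and $\star^2=-1$. We choose the orientation such that

$$\epsilon(F,F)=2(F_{01}F_{23}+F_{02}F_{31}+F_{03}F_{12}).$$

For a symmetric tensor $h$, let $\chi_h(F,F)=\frac12h^{\alpha\gamma}h^{\beta\delta}F_{\alpha\beta}F_{\gamma\delta}$.

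The four 2-forms $S^\alpha=\sqrt2\,\ell\,{\star}T^\alpha$ define a linear map $(SF)^\alpha=\langle S^\alpha,F\rangle$ from 2-forms to vectors. Its adjoint is $S^\dagger\xi=\xi_\alpha S^\alpha$. The constitutive tensor of [2] is then the quadratic form

$$\chi(F,F):=\frac{\chi^{\alpha\beta\gamma\delta}F_{\alpha\beta}F_{\gamma\delta}}{4\lambda_0}=\chi_g(F,F)+Q(F,F),\qquad Q(F,F)=(SF)^2 .\tag2$$

We also write $\chi(F,F')=\epsilon(\kappa F,F')$, so that $\kappa=-{\star}(1+S^\dagger S)$.

The form $Q$ has **at most one positive and at most three negative directions**. Conversely, diagonalization shows that every such form comes from a torsion.

Two operations leave $Q$ unchanged:

$$T^\alpha\to\Lambda^\alpha{}_\beta T^\beta,\qquad T^\alpha\to T^\alpha+k^\alpha C .\tag3$$

Here $\Lambda\in O(1,3)$ acts on the vector index only, $C$ is any 2-form, and $k$ is a null vector with $k_\alpha T^\alpha=0$.

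These operations connect any two torsions with the same $Q$. If the image of $S$ is a degenerate subspace, the second operation removes its null direction. If the image is nondegenerate, $S$ is an isometry from the 2-forms modulo $\ker Q$ onto the image, and Witt's theorem supplies $\Lambda$. We call such torsions *equivalent*.

### B. Known facts on linear media

For a wave covector $q$, define $W(p,p)=\chi(q\wedge p,q\wedge p)$. Then ${\rm adj}\,W=P(q)\,q\otimes q$, where the quartic $P$ is proportional to the Tamm–Rubilar polynomial [10, 11]. The *Fresnel surface* is the zero set of $P$ in complex projective space. A point $q$ lies on it exactly when

$$F=q\wedge p\neq0,\qquad \kappa F=q\wedge r\tag4$$

for some $p$ and $r$.

We call $h$ Lorentzian if its signature is $\pm(+,-,-,-)$, that is, if $\det h^\alpha{}_\beta>0$. A *single cone* means that $P$ is a nonzero multiple of $h(q,q)^2$ with Lorentzian $h$. A *double cone* means that $P$ is the product of two nonproportional Lorentzian forms. The following facts hold for every real symmetric $\chi$.

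**(a)** There is a single cone if and only if $\chi=\varphi\chi_h+\alpha\epsilon$, with Lorentzian $h$ and $\varphi\ne0$. Equivalently, $\kappa$ has a nonreal eigenvalue with a three-dimensional eigenspace [7, 10]. The sign of the dilaton $\varphi$ is the sign of the electromagnetic energy for observers timelike with respect to $h$.

**(b)** If there is a double cone, $\kappa$ takes one of the three normal forms of [8, Theorem 2.1]. Each has a nonreal eigenvalue with a two-dimensional eigenspace, and none has a multiple real eigenvalue. The invertibility assumed in [8] can be arranged by adding a multiple of $\epsilon$, which does not change $P$.

**(c)** If $\kappa$ has six distinct eigenvalues, the Fresnel surface is a Kummer quartic. It is irreducible and not ruled, and its only singularities are 16 nodes [12].

## III. Birefringence for an arbitrary torsion

### A. The Fresnel equation

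Define

$$S_q^\alpha=q\rfloor S^\alpha,\qquad M^{\alpha\beta}=S_q^\alpha\cdot S_q^\beta,\qquad w_\alpha=\tfrac1{3!}\eta_{\alpha\beta\gamma\delta}\,{\star}(S_q^\beta\wedge S_q^\gamma\wedge S^\delta),$$

where $\eta$ is the antisymmetric unit tensor. Both $M$ and $w$ are quadratic in $q$.

For $q^2\ne0$, the operator $W$ annihilates $q$ and equals $q^2+S_q^\dagger S_q$ on $q^\perp$. Its determinant on $q^\perp$ is $q^2P$. Hence

$$q^2P=(q^2)^3+(q^2)^2c_1+q^2c_2+c_3,$$

where $c_j$ is the sum of the principal $j\times j$ minors of $M^\alpha{}_\beta$.

Now $S_q^\beta\wedge S_q^\gamma\wedge S_q^\delta=q\rfloor(S_q^\beta\wedge S_q^\gamma\wedge S^\delta)$. If $\alpha$ is the missing index, this equals $\pm w_\alpha\,q\rfloor{\rm vol}$. The square of $q\rfloor{\rm vol}$ is $-q^2$, and $g_{\beta\beta}g_{\gamma\gamma}g_{\delta\delta}=-g_{\alpha\alpha}$. Therefore $c_3=q^2w^2$.

**Result 1.** *For every torsion,*

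$$P(q)=(q^2)^2+q^2\,{\rm tr}M+\tfrac12\left[({\rm tr}M)^2-{\rm tr}(M^2)\right]+w^2 .\tag5$$

The same computation can be done with one 2-form and with $h$ in place of $g$. For

$$\chi=\varphi\chi_h+\alpha\epsilon+\rho\left(\tfrac12A^{\alpha\beta}F_{\alpha\beta}\right)^2\tag6$$

it gives the known factorization [9]

$$P=\varphi^2\det(h^\alpha{}_\beta)\;h(q,q)\left[\varphi\, h(q,q)+\rho\,h^{-1}(Aq,Aq)\right].\tag7$$

### B. Test for the double light cone

We form the $4\times4$ matrices

$$G^{\alpha\beta}=\langle S^\alpha,S^\beta\rangle,\qquad N^{\alpha\beta}=\langle\star S^\alpha,S^\beta\rangle,\qquad D(z)=(1+z^2)g+zN+G .\tag8$$

Let $n(z)=\dim\ker(\kappa-z)$. This is the nullity of $1-z\star+S^\dagger S$. Since $(1-z\star)^{-1}=(1+z\star)/(1+z^2)$, we obtain

$$d(z):=\det(\kappa-z)=\frac{\det D^\alpha{}_\beta(z)}{1+z^2},\qquad n(z)=4-{\rm rank}\,D(z)\quad(z\ne\pm i).\tag9$$

For $z=i$, split $F=F_++F_-$ with $\star F_\pm=\pm iF_\pm$, and put $\xi=SF$. The kernel equation reads $2F_+=-S^\dagger\xi$. So $\xi$ must lie in

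$$U=\{\xi\in\mathbb C^4:\ \star S^\dagger\xi=iS^\dagger\xi\},$$

and $SF_-=(1+G/2)\xi$. The vectors $SF_-$ fill out $U^\perp$, and $S$ has a kernel of dimension $\dim U-1$ on the forms $F_-$. Thus

$$n(\pm i)=\dim U-1+{\rm nullity}\,(2g+G)|_U .\tag{10}$$

**Result 2.** *A torsion gives a single cone if and only if $n(z)=3$ for some nonreal $z$. It gives a double cone if and only if $n(z)=2$ for some nonreal $z$ and the sextic $d$ has no multiple real root.*

By (a) and (b), only the sufficiency of the second condition needs proof. It is closely related to the characterization in [9], and we derive it directly.

The real operator $Z=(\kappa-z)(\kappa-\bar z)$ has a four-dimensional kernel. On the two-dimensional quotient, $\epsilon_Z(F,F')=\epsilon(ZF,F')$ is nondegenerate. The operator induced there by $\kappa$ is self-adjoint and has two distinct eigenvalues.

The form $\epsilon_Z$ is indefinite. If these eigenvalues are nonreal, this is immediate. If they are real, note that $(\kappa-{\rm Re}\,z)/{\rm Im}\,z$ reverses the sign of $\epsilon$ on $\ker Z$. So $\epsilon$ has signature $(2,2)$ there, and opposite signs on the two real eigenvectors. On these eigenvectors $Z$ acts by positive factors.

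Choose a real $F\notin\ker Z$ with $\epsilon_Z(F,F)=0$. Then $\beta=\epsilon_Z(F,\kappa F)\neq0$, since otherwise $F$ would be a null eigenvector on the quotient. Consider

$$\chi_1=\chi-\epsilon(ZF,\cdot)^2/\beta .$$

Its eigenspace for $z$ contains $\ker(\kappa-z)$ and also $(\kappa-\bar z)F$. So $\chi_1$ has a single cone, and $\chi$ has the form (6).

In an $h$-orthonormal frame, normalized to $\varphi=1$ and $\alpha=0$, the second factor in (7) has the determinant

$$\det(1-\rho A^2)=\left[1+\rho\langle A,A\rangle-\tfrac14\rho^2\epsilon(A,A)^2\right]^2 .$$

The two remaining eigenvalues solve $t^2+\rho\,\epsilon(A,A)\,t+1+\rho\langle A,A\rangle=0$. The discriminant of this equation is $-4$ times the bracket, so the bracket is nonzero. The second factor is therefore Lorentzian. By (a) it is not proportional to $h$. This proves Result 2.

The test can also be solved for the torsion. For nonreal $z\neq\pm i$, put $Y=D(z)/(z-\bar z)$. Since $D$ is a real matrix polynomial with leading coefficient $g$,

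$$G+iN=D(i)=(i-z)(i-\bar z)\,g+(i-\bar z)\,Y+(i-z)\,\bar Y .\tag{11}$$

The left side is the Gram matrix of the four forms $(1+i\star)S^\alpha/\sqrt2$, which may be any four elements of a complex three-dimensional space. All torsions with $n(z)=2$ are thus found by choosing a complex symmetric $Y$ of rank two that makes (11) singular, and factorizing that matrix.

### C. Symmetric torsion, vector and axial torsion

Suppose that $Q$ is invariant under a one-parameter group of Lorentz transformations. Then $\kappa$ commutes with a nonzero $\epsilon$-antisymmetric operator. An operator whose eigenspaces are all one-dimensional commutes only with its own polynomials, and for $\kappa$ these are $\epsilon$-symmetric. Hence $n(z)\geq2$ for some $z$.

If $d$ has no real root, as is the case for weak torsion, *any continuous isotropy therefore forces one or two cones*. This explains the result of [2] and extends it to SO(3)-symmetric torsion with its eight free functions.

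Axial symmetry of spacetime is not enough, since it gives no continuous isotropy off the axis. Take $T^0=0$ and $\sqrt2\,\ell\,T^j=\sigma_j(r,\theta)\,\vartheta^0\wedge\vartheta^j$ in a spherical coframe. Then

$$d(z)=\prod_{j=1}^3(1+z^2-\sigma_j^2).\tag{12}$$

Wherever the $\sigma_j^2$ differ from each other and from 1, the Fresnel surface is irreducible by (c).

Next we take a general vector plus axial torsion,

$$\sqrt2\,\ell\,T^\alpha=\vartheta^\alpha\wedge b-\star(\vartheta^\alpha\wedge a).\tag{13}$$

Then $SF=X:=Fa+(\star F)b$, with $(Fa)^\alpha=F^{\alpha\beta}a_\beta$. Put

$$s=1-b^2,\qquad \Delta=1+a^2-b^2-(a\cdot b)^2,\qquad h=s\,g+a\otimes a+b\otimes b ,\tag{14}$$

so that $\det h^\alpha{}_\beta=s^2\Delta$. We use the identities

$$((\star F)b)^2=(Fb)^2-b^2\langle F,F\rangle,\qquad 2\,Fa\cdot(\star F)b=(a\cdot b)\,\epsilon(F,F),$$

together with $\chi_h=s^2\chi_g+s(Fa)^2+s(Fb)^2+F(a,b)^2$ and $b\cdot X=F(b,a)$. They give

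$$\chi_g+X^2+\frac{(b\cdot X)^2}{s}=\frac1s\,\chi_h+(a\cdot b)\,\epsilon .\tag{15}$$

Thus (13) yields the form (6) with $A=a\wedge b$ and $\varphi=-\rho=1/s$. Inverting $h$ on the span of $a$ and $b$, we find from (7)

$$P=h(q,q)\left[\Delta\,q^2+(s+a^2)(a\cdot q)^2+2(a\cdot b)(a\cdot q)(b\cdot q)+(b\cdot q)^2\right].\tag{16}$$

For $s\neq0$ and $\Delta>0$, the two factors are proportional exactly when $a\wedge b=0$. Indeed, $h^{-1}(Aq,Aq)$ otherwise has rank one or two. The Friedmann torsion of [2] has $a\parallel b$. For $a\wedge b\neq0$ the splitting is of fourth order in torsion, so a first-order calculation in $\ell^2$ misses it. A similar effect is known in Lorentz-violating electrodynamics [13].

## IV. Torsion without birefringence

### A. The three classes

Equation (15) shows how to cancel this splitting. The matrix $1+b\otimes b/(s+\sqrt s)$ maps $X$ to a vector of square $X^2+(b\cdot X)^2/s$. This gives the first class below.

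**Result 3.** *A torsion gives a single cone if and only if it belongs to one of the following classes.*

**(A)** *It is equivalent under (3) to*

$$\sqrt2\,\ell\,T^\alpha=\vartheta^\alpha\wedge b-\star(\vartheta^\alpha\wedge a)-\frac{b^\alpha\,{\star}(b\wedge a)}{s+\sqrt s},\qquad s>0,\quad\Delta>0 .\tag{17}$$

*The optical metric is (14), the dilaton is $1/s$, and the axion is $a\cdot b$.*

**(B)** *In some orthonormal frame,*

$$\begin{aligned}Q={}&(1-\delta/\varphi)F_{01}^2+2\omega F_{01}F_{23}+(\varphi-1)F_{23}^2\\&-[F(u,e_2)+F(v,e_3)]^2-[F(u,e_3)-F(v,e_2)]^2 .\end{aligned}\tag{18}$$

*Here $u$ and $v$ lie in the plane $L$ spanned by $e_0$ and $e_1$, and $\omega=u^0v^1-u^1v^0$. The parameters obey $\delta=1+u\cdot u+v\cdot v-\omega^2>0$ and $\varphi<0$.*

**(C)** *In some orthonormal frame, with $x>1$ and $x'<0$,*

$$Q=(1-x)F_{02}^2+(x^{-1}-1)F_{31}^2+(1-x')F_{03}^2+(x'^{-1}-1)F_{12}^2 .\tag{19}$$

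*The dilaton is positive in (A) and negative in (B) and (C).*

All three classes do have a single cone. For (A) this is (15).

For (B), expansion gives $\chi=\chi_h/\varphi+\omega\epsilon$ with

$$h=g_L+u\otimes u+v\otimes v+\varphi\,g_\perp ,$$

where $g_L$ and $g_\perp$ are the parts of $g$ along $L$ and orthogonal to it. The first line of (18) has one positive and one negative direction, so $Q$ comes from a torsion.

For (C), we have $\chi=\chi_h/(xx')$ with $h^{\alpha\beta}={\rm diag}(-xx',1,x,x')$. Here $Q$ has one positive and three negative directions.

### B. Completeness of the list

By (a), we must find all forms $Q=\varphi\chi_h+\alpha\epsilon-\chi_g$ with at most one positive and three negative directions. We may rescale $h\to ch$ and $\varphi\to\varphi/c^2$ for any $c\ne0$.

**A criterion for class (A).** Suppose that

- $\varphi>0$ and $h=g+\Pi$, where $\Pi^{\alpha\beta}$ is positive semidefinite of rank at most two;
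- the eigenvalues of $\varphi h^\alpha{}_\beta$ are $\varphi,\varphi,x,y$, with $(1-x)(y-1)=\alpha^2$.

Write $\varphi\Pi=a\otimes a+b\otimes b$, and let $\Gamma$ be the Gram matrix of $a$ and $b$. Then $\Gamma+\varphi$ has the eigenvalues $x$ and $y$. So does the matrix

$$\begin{pmatrix}x+y-1&\alpha\\ \alpha&1\end{pmatrix}.$$

An O(2) recombination of $a$ and $b$ therefore achieves $b^2=1-\varphi$ and $a\cdot b=\alpha$. Now $\chi$ is the right side of (15), with $s=\varphi$ and $\Delta=xy>0$. The torsion is in class (A).

**Normal forms of $h$.** Let $q$ be $g$-null. Then

$$W(p,p)=-(q\cdot p)^2+[S(q\wedge p)]^2$$

has at most one positive direction. Take $h$ with signature $(+,-,-,-)$. On the $h$-orthogonal complement of $q$ we have $W=\varphi\,h(q,q)\,h$. If $\varphi\,h(q,q)<0$, this has at least two positive directions. Hence $h$ does not change sign on the $g$-null cone.

Of the four canonical types of a symmetric tensor in Minkowski space [14], this excludes two. The type with complex eigenvalues has opposite signs on the two null directions of its invariant timelike plane. The type with a Jordan block of size three reduces, on the null cone of its invariant three-space, to $(k\cdot q)(m\cdot q)$ with $k$ null and $m$ spacelike and orthogonal to $k$. This changes sign. We are left with

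$$h^{\alpha\beta}={\rm diag}(h_0,-h_1,-h_2,-h_3)+\nu\,k^\alpha k^\beta,\qquad k=e_0+e_1,$$

where $h_0h_1h_2h_3>0$, and either $\nu=0$ or $h_0=h_1$.

For cyclic $(ijl)$, put $x_i=\varphi h_0h_i$ and $y_i=\varphi h_jh_l$, and define

$$Q_i=\begin{pmatrix}1-x_i&\alpha\\ \alpha&y_i-1\end{pmatrix}.$$

The product $x_iy_i$ is positive and independent of $i$. We have

$${\rm tr}\,Q_i=y_i-x_i,\qquad \det Q_i=x_i+y_i-1-x_iy_i-\alpha^2 .$$

So $\det Q_i\ge0$ implies $x_i,y_i>0$. Moreover,

$$\begin{aligned}\det Q_1-\det Q_2&=\varphi(h_0-h_3)(h_1-h_2),\\ \det Q_2-\det Q_3&=\varphi(h_0-h_1)(h_2-h_3).\end{aligned}\tag{20}$$

**The diagonal case, $\nu=0$.** Here $Q$ is the direct sum of the blocks $Q_i$, acting on $(F_{0i},F_{jl})$. Its nullity is at least two.

Suppose first that only one block is singular. It must vanish, say $Q_1=0$. Then $\alpha=0$, and the other blocks are ${\rm diag}(1-x_i,\,x_i^{-1}-1)$. Such a block is definite for $x_i>0$ and indefinite for $x_i<0$. One of them must be negative definite and the other indefinite. This is class (C).

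Otherwise two blocks are singular, say $Q_2$ and $Q_3$. By (20), $h_2=h_3$ or $h_0=h_1$.

*Case $h_2=h_3=1$.* Then $Q_2=Q_3$, so both are negative semidefinite. This means $\varphi h_0\ge1\ge\varphi h_1>0$. Also $\det Q_1=\varphi(h_0-1)(h_1-1)$.

- If $\varphi<0$, take $u=\sqrt{\varphi h_0-1}\,e_0$ and $v=\pm\sqrt{1-\varphi h_1}\,e_1$, with the sign chosen so that $\omega=\alpha$. This is class (B).
- If $\varphi>0$ and $\det Q_1\le0$, then $h_0\ge1\ge h_1$. The criterion applies with $(x,y)=(x_2,y_2)$.
- If $\varphi>0$ and $\det Q_1>0$, then $Q_1$ is negative definite. This forces $Q_2=Q_3=0$, so $\alpha=0$ and $h_0=h_1=1/\varphi>1$. After rescaling to $h_0=h_1=1$, the criterion applies with $x=y=1$.

*Case $h_0=h_1=1$, $h_2\ne h_3$.* The blocks $Q_2$ and $Q_3$ have rank one and opposite traces. One of them uses up the positive direction, so $Q_1\le0$. Hence $\varphi=x_1>0$ and $h_2,h_3>0$. The determinant and trace of $Q_1$ give $(1-h_2)(1-h_3)\ge0$ and $h_2h_3\le1$. Thus $h_2,h_3\le1$, and the criterion applies with $(x,y)=(x_2,y_2)$.

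**The Jordan case, $\nu\ne0$ and $h_0=h_1=c$.** Put

$$\xi=(F_{02}+F_{12},\,F_{31}-F_{03}),\qquad \zeta=(F_{02}-F_{12},\,F_{31}+F_{03}).$$

Then $Q$ is the direct sum of $Q_1$ and

$$Q_\perp=\xi^{\rm T}Q_2\,\zeta-\xi^{\rm T}E\,\xi,\qquad E=\varphi\nu\,{\rm diag}(h_2,h_3).$$

The matrix $E$ is definite because $h_2h_3>0$. If $Q_2$ has rank $r$, a shift of $\zeta$ splits $Q_\perp$ into $r$ hyperbolic planes and the restriction of $-E$ to $\ker Q_2$. Hence $r\le1$ and $E>0$.

- If $r=1$, then $Q_\perp$ has one positive and two negative directions. So $Q_1\le0$ is singular, and $\varphi>0$. By (20), one of $h_2,h_3$ equals $c$, say $h_2=c=1$. The trace of $Q_1$ gives $h_3\le1$, and $E>0$ gives $\nu>0$. The criterion applies with $\Pi=\nu\,k\otimes k+(1-h_3)\,e_3\otimes e_3$ and $(x,y)=(x_2,y_2)$.
- If $r=0$, then $\alpha=0$, and we may put $h_2=h_3=1$ and $\varphi=1/c$. Since $Q_\perp$ has two negative directions, $Q_1={\rm diag}(1-c,\,c^{-1}-1)$ cannot be definite. So $c=1$ or $c<0$. For $c=1$ the criterion applies with $\Pi=\nu\,k\otimes k$ and $x=y=1$. For $c<0$ we have class (B), with $u=\sqrt{\varphi\nu}\,k$ and $v=0$.

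This completes the proof of Result 3.

### C. Optical metrics of positive energy

*The single cones of positive energy that torsion can produce are exactly those of the metrics $g+\Pi$ of signature $(+,-,-,-)$, with $\Pi\ge0$ of rank at most two.*

Necessity follows from (14), because $s\,g+b\otimes b$ has this signature and adding $a\otimes a$ cannot reverse it. For sufficiency, $g+t\Pi$ keeps its signature for $0\le t\le1$, so the eigenvalues $1,1,h',h''$ of $h^\alpha{}_\beta$ are positive. The criterion then applies with $\varphi=1/h'$ and $\alpha=0$.

These cones depend on seven parameters, against nine for a general light cone. Since $h(q,q)\geq q^2$, none of them is superluminal.

As an example, take the Baekler–Lee torsion as quoted in [5]. It has the form

$$T^\alpha=f_1\,\vartheta^\alpha\wedge k+f_2\,k^\alpha\,\vartheta^0\wedge\vartheta^1,\qquad k=\vartheta^0-\vartheta^1 .$$

The second term is removed by (3), which leaves class (A) with $a=0$ and null $b$. There is no birefringence, in agreement with the optical metrics of [2]. We therefore do not recover the phase shift reported for this solution in [5].

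## V. Recovering torsion from the Fresnel surface

### A. Duality rotations of torsion

Condition (4) is preserved by every invertible linear recombination of $F$ and $\kappa F$. So the Fresnel surface is invariant under Möbius transformations of $\kappa$. Most of these destroy the form (2), but the duality rotations [15] preserve it.

Let $K=-\kappa F=\star(F+S^\dagger\xi)$, where $\xi=SF$, and put

$$F'=F\cos\theta+K\sin\theta,\qquad K'=-F\sin\theta+K\cos\theta .$$

With $S_\theta^\alpha=(\cos\theta-\sin\theta\,\star)S^\alpha$, substitution gives

$$-{\star}K'-F'=S_\theta^\dagger\xi,\qquad S_\theta F'=m_\theta\,\xi ,$$

where

$$m_\theta=g+N\sin\theta\cos\theta+G\sin^2\theta=\sin^2\theta\;D(\cot\theta).$$

The map $F\mapsto F'$ has the determinant $\det(m_\theta)^\alpha{}_\beta$. When this is nonzero, the rotated medium has

$$Q_\theta(F',F')=m_\theta^{-1}(S_\theta F',S_\theta F').\tag{21}$$

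If $m_\theta$ has signature $(+,-,-,-)$, this form is produced by the torsion

$$T_\theta^\alpha=\mathsf e^\alpha{}_\beta\left(T^\beta\cos\theta-\star T^\beta\sin\theta\right),\qquad g_{\gamma\delta}\,\mathsf e^\gamma{}_\alpha\,\mathsf e^\delta{}_\beta=(m_\theta^{-1})_{\alpha\beta}.\tag{22}$$

Thus $T_\theta$ and $T$ have the same Fresnel surface. Small angles are always allowed. If $d$ has no real root, then $m_\theta$ is never singular and all angles are allowed.

### B. Media with a common Fresnel surface

For the converse we need a fact that goes back to Klein's theory of cosingular line complexes [16]. We include a proof of the form that we use.

*If $\kappa$ has six distinct eigenvalues and a real symmetric medium $\kappa'$ has the same Fresnel surface $\mathcal K$, then $\kappa'=f(\kappa)$ for a real Möbius transformation $f$.*

By (c), the two Fresnel polynomials are proportional. We work over $\mathbb C$ and regard decomposable 2-forms as projective lines.

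Let $q\in\mathcal K$. If $F$ in (4) is not unique up to scale, then $dP(q)=0$. If it is unique, $dP(\delta q)$ is a nonzero multiple of

$$\chi(F,\delta q\wedge p)=\epsilon(q\wedge r,\delta q\wedge p).$$

At a smooth point, therefore, $F$ is unique, and the tangent lines form the pencil spanned by $F$ and $\kappa F$.

A multiple eigenvalue of $\kappa'$ would give an $\epsilon$-null eigenvector. This is a line, and by the formula for $dP$ all its points would be singular. That contradicts (c), so $\kappa'$ has distinct eigenvalues too.

The forms $F$ in (4) make up the surface

$$\Sigma:\quad\epsilon(F,F)=\epsilon(\kappa F,F)=\epsilon(\kappa F,\kappa F)=0 .$$

In an eigenbasis of $\kappa$, this is a smooth intersection of three diagonal quadrics. It is irreducible and lies in no hyperplane.

Let $R_i$ be the $\epsilon$-reflection along the eigenvector with eigenvalue $\lambda_i$. It preserves $\Sigma$. For general $q$, the forms $F$ and $R_iF$ belong to two different smooth points. The line

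$$(\kappa-\lambda_i)F=(\kappa-\lambda_i)R_iF$$

is tangent at both. We thus have six distinct bitangents at $q$.

There are no others. In suitable coordinates on the tangent plane, $P=t^2P_2+tP_3+P_4$, with binary forms $P_j$ of degree $j$. Every bitangent at $q$ is a zero of the sextic $P_3^2-4P_2P_4$. For general $q$ the form $P_2$ is squarefree, since $\mathcal K$ is not developable. If the sextic vanished identically, $P_2$ would divide $P_3$ and $P_4$. Then $\mathcal K$ would contain a line through $q$, contrary to (c).

The six bitangents are therefore fixed by $\mathcal K$. By irreducibility, those of $\kappa$ and $\kappa'$ agree on a dense set under one fixed labeling. As $q$ varies, the $i$-th bitangent spans the hyperplane orthogonal to the $i$-th eigenvector. Within each pencil, the six lines have the cross ratios of the $\lambda_i$.

So $\kappa$ and $\kappa'$ have the same eigenvectors, and their eigenvalues are related by a Möbius map $f$. Since both operators are real, $f$ and $\bar f$ agree at six points. Hence $f$ is real.

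### C. Uniqueness

We call $T$ *generic* if $S$ has rank four, $d$ has simple roots, and

$${\rm rank}\,(Q-\sigma\chi_g-\tau\epsilon)\ge5\qquad\text{for all real }(\sigma,\tau)\ne(0,0).\tag{23}$$

The other torsions form a set of dimension at most 23. For the first two conditions this is clear from (12) and the fact that they fail only on algebraic subsets.

For the third, note that the form $B=\sigma\chi_g+\tau\epsilon$ is nondegenerate. If (23) fails, there are 2-planes $V_0\subset\ker Q$ and $V_1\subset\ker(Q-B)$. They intersect trivially and are $B$-orthogonal. The choice of $(\sigma,\tau)$, $V_0$, and $V_1$ involves $2+8+4$ parameters. It fixes $Q$ up to a symmetric form on a two-dimensional quotient, which has 3 more. Such $Q$ therefore depend on at most 17 parameters. For $S$ of rank four, the operations (3) add 6.

**Result 4.** *Let $T$ be generic. A torsion $T'$ has the same Fresnel surface as $T$ if and only if it is given by (22) for some allowed $\theta$ and some $\mathsf e$.*

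Sufficiency was shown in Sec. V A. For necessity, Sec. V B shows that the pairs $(F,\kappa'F)$ arise from the pairs $(F,\kappa F)$ by a real invertible $2\times2$ matrix. Factor this matrix into a triangular one followed by a rotation. The triangular factor turns $\chi$ into $\chi''=\mu\chi+\mu'\epsilon$, with $\mu\ne0$.

Rotations preserve the set of vacuum pairs $(F,-{\star}F)$. The kernel of $Q'$ corresponds to the pairs that $\chi'$ shares with the vacuum. Hence

$$\dim\ker(\chi''-\chi_g)=\dim\ker Q'\ge2 .$$

Condition (23) now forces $\mu=1$ and $\mu'=0$. So $\chi'$ is a duality rotation of $\chi$, and $Q'$ is given by (21).

Since $S_\theta$ is onto, $Q'$ has rank four, with the signature of $m_\theta$. That signature must be $(+,-,-,-)$. By Sec. II A, $T'$ then differs from (22) by a Lorentz transformation, which can be absorbed into $\mathsf e$. This proves Result 4.

A Möbius map that fixes six distinct eigenvalues is the identity, so $Q_\theta$ really changes with $\theta$. The torsions that share a generic Fresnel surface thus form a family of dimension $6+1$. *The Fresnel surface measures exactly $24-7=17$ components of torsion.*

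General symmetric media produce $21-3=18$ parameters of Kummer surfaces, so those due to torsion fill only a hypersurface. For a given metric $g$, the coupling (1) can therefore be refuted by the shape of a single Fresnel surface, without any knowledge of $\ell$ or of the torsion. On the other hand, the absence of birefringence does not bound torsion of class (A). There one has to use the shift of the light cone, or the optical activity [3] caused by a varying axion $a\cdot b$.
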